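\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Coupled $\SU(3)$-structures on unimodular Lie groups}
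\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coupled $\SU(3)$-structures give rise to cones with closed
$\G_2$-structure and underlie supersymmetric $\mathrm{AdS}_4$
compactifications of type IIA supergravity. We solve the existence
problem for left-invariant coupled structures on all unimodular Lie
groups, extending the known nilpotent case. The Lie algebras which occur
are $\su(2)\oplus\su(2)$, $\fsl(2,\C)$, an explicit list of semidirect
products $\R^4\rtimes\R^2$, and one further solvable Lie algebra. Among
the groups with a lattice, exactly four carry a solution of the
L\"ust--Tsimpis condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a six-manifold with an $\SU(3)$-structure, with fundamental
two-form $\omega$ and complex volume form $\psi+i\hat\psi$. The structure
is \emph{coupled} \cite{Sa} if
\[
 d\omega=c\,\psi\qquad\text{for a constant } c\neq0 .
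\]
Coupled structures are half-flat and include the strict nearly K\"ahler
structures. Each of them induces a closed $\G_2$-structure on a cone over
$M$ and a locally conformally closed $\G_2$-structure on $M\times S^1$.
L\"ust and Tsimpis \cite{LT} found them as the internal geometries of
supersymmetric $\mathrm{AdS}_4$ vacua of type IIA supergravity. We refer
to \cite{FR2} for a survey.

We consider left-invariant structures on Lie groups, so that the problem
is one about Lie algebras. A Lie group with a lattice is unimodular.
Hence the unimodular case covers all invariant structures on compact
quotients.

For the limiting case $c=0$, the symplectic half-flat structures, the
existence problem has been solved on nilpotent Lie algebras \cite{CT} and
on solvable ones \cite{FMOU}. Less is known for $c\neq 0$. Fino and
Raffero \cite{FR1} showed that exactly two nilpotent Lie algebras carry a
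coupled structure, and Madsen and Salamon \cite{MS} studied
$S^3\times S^3$. The weaker condition that $\psi$ be exact has been
examined in connection with exact $\G_2$-structures, in \cite{FSa} for
nilpotent and in \cite{FMR} for unimodular solvable Lie algebras. To our
knowledge, the unimodular Lie algebras with a coupled structure have not
been determined beyond the nilpotent case. We determine them here. The
non-unimodular case is not treated.

Let $E=\R^4$ and let $\fa\subset\fsl(E)$ be an Abelian subalgebra with
basis $A,B$. We denote by $\g(\fa)\cong\R^4\rtimes\R^2$ the Lie algebra
with dual space $\R\theta^1\oplus\R\theta^2\oplus E$ and
\[
 d\theta^1=d\theta^2=0,\qquad
 de=\theta^1\wedge Ae+\theta^2\wedge Be\quad(e\in E).
\]
For $\delta=\pm1$, let $\fq_\delta$ be the Lie algebra with dual basis
$t,s,u,v,w,z$, where $dt=ds=0$ and
\begin{equation}\label{q}
 du=t\wedge u+s\wedge v,\quad dv=t\wedge v+\delta\, s\wedge u,\quad
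 dw=2t\wedge w+u\wedge v,\quad dz=-4t\wedge z .
\end{equation}

\begin{theorem}\label{main}
A six-dimensional unimodular Lie algebra admits a coupled
$\SU(3)$-structure if and only if it is isomorphic to
\begin{enumerate}[(a)]
\item $\su(2)\oplus\su(2)$ or $\fsl(2,\C)$, or
\item $\g(\fa)$, where $\fa$ is listed in Table \ref{tab} and satisfies
the condition stated there, or
\item $\fq_{1}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{lattice}
A simply connected solvable Lie group with a lattice and a left-invariant
coupled structure is a semidirect product $\R^4\rtimes\R^2$, and the
cosets of $\R^4$ are almost complex submanifolds. There are infinitely
many pairwise non-isomorphic such groups.
\end{corollary}

For a coupled structure, $d\hat\psi=w_1\omega^2+w_2\wedge\omega$ with a
constant $w_1$ and a primitive $(1,1)$-form $w_2$. The Bianchi identity
in \cite{LT} leads to the further requirement
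\begin{equation}\label{LTcond}
 dw_2\in\R\,\psi ,
\end{equation}
which we call the \emph{L\"ust--Tsimpis condition}. It has been studied
on homogeneous spaces of compact groups in \cite{KLT} and on nilmanifolds
in \cite{CKK,FR2}.

\begin{theorem}\label{LT}
Let $G$ be a simply connected six-dimensional Lie group with a lattice.
Then $G$ admits a left-invariant coupled structure satisfying
\eqref{LTcond} if and only if its Lie algebra is $\su(2)\oplus\su(2)$,
$\mathfrak e(1,1)\oplus\mathfrak e(1,1)$, the complex Heisenberg algebra,
or $\g(\fa)$ with $\fa$ of type \textup{VIII} in Table \ref{tab}.
\end{theorem}

As in the half-flat classifications \cite{C,FS}, non-existence comes from
a conflict between the structure equations and the positivity of the
induced metric. In section \ref{sec:obst} we apply this to suitable
ideals, which makes the list of six-dimensional Lie algebras and computer
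calculations unnecessary. What remains is a problem on commuting
matrices. It is solved in section \ref{sec:abelian}, where Theorem
\ref{main} and Corollary \ref{lattice} are proved. Section \ref{sec:LT}
contains the proof of Theorem \ref{LT}.

\section{Preliminaries}

\subsection{$\SU(3)$-structures on a vector space}
An $\SU(3)$-structure on a six-dimensional vector space is a pair
$(\omega,\psi)$ which, in some basis, has the form
\begin{equation}\label{normal}
 \omega=\omega_1+e^{56},\qquad
 \psi=e^5\wedge\omega_2-e^6\wedge\omega_3=e^{135}-e^{146}-e^{236}-e^{245},
\end{equation}
where $\omega_1=e^{12}+e^{34}$, $\omega_2=e^{13}-e^{24}$ and
$\omega_3=e^{14}+e^{23}$. This basis is orthonormal, and
$Je_{2k-1}=e_{2k}$. A subspace is called \emph{complex} if it is
$J$-invariant.

Three two-forms on a four-dimensional space are a \emph{definite triple}
if the wedge product is a definite quadratic form on their span and they
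are linearly independent. A definite triple whose members are orthogonal
and have equal squares is $(\omega_1,\omega_2,\pm\omega_3)$ in some basis.

\begin{lemma}\label{lin}
Let $(\omega,\psi)$ be an $\SU(3)$-structure.
\begin{enumerate}[(i)]
\item For $x\neq0$, the form $\iota_x\psi$ has kernel $\spn(x,Jx)$. In
particular, it does not vanish on any hyperplane.
\item A four-dimensional subspace is complex if and only if $\psi$
vanishes on it.
\item A three-dimensional subspace on which $\omega$ and $\psi$ vanish
has a basis $x_1,x_2,x_3$ with $\psi(x_i,x_j,\cdot)=\omega(x_k,\cdot)$
for all cyclic permutations $(i,j,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we may take $x=e_1$. For (iii) we may take the subspace spanned
by $e_2,e_4,e_6$, since $\SU(3)$ acts transitively on such subspaces.
A $(3,0)$-form vanishes on complex subspaces of real dimension four. A
non-complex four-dimensional subspace is the orthogonal sum of a complex
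line $L$ and a non-complex plane $\spn(y_1,y_2)$. Then
$(\psi+i\hat\psi)(\cdot,y_1,y_2)$ is a non-zero complex linear form on
$L$, so its real part is non-zero. This proves (ii).
\end{proof}

\begin{lemma}\label{triple}
Let $v,t$ be independent one-forms and $H=\ker v\cap\ker t$.
\begin{enumerate}[(i)]
\item Let $(\omega,\psi)$ be an $\SU(3)$-structure for which $H$ is
complex, and let $\rho=c\psi$ with $c\ne0$. Choose vectors $X,Y$ dual to
$v,t$ and put $\omega_H=\omega|_H$, $\beta=\iota_X\rho|_H$ and
$\gamma=\iota_Y\rho|_H$. Then $(\omega_H,\beta,\gamma)$ is a definite
triple with $\omega_H\wedge\beta=\omega_H\wedge\gamma=0$. For
$0\ne x\in H$, the numbers $f,\kappa$ defined by
\[
 \omega^3=3f\,v\wedge t\wedge\omega^2,\qquad
 \iota_x\omega_H\wedge\iota_x\beta\wedge\iota_x\gamma
 =\kappa\,\iota_x(\omega_H^2)
\]
satisfy $f\kappa<0$.
\item Conversely, let $(\omega_H,\beta,\gamma)$ be a definite triple with
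$\omega_H\wedge\beta=\omega_H\wedge\gamma=0$, extended by zero on a
complement of $H$. Then $\kappa\neq0$, and if $f\kappa<0$, the pair
$(\omega_H+f\,v\wedge t,\ v\wedge\beta+t\wedge\gamma)$ equals
$(\omega,c\psi)$ for an $\SU(3)$-structure $(\omega,\psi)$ and some
$c\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\rho|_H=0$, the forms $\beta,\gamma$ depend only on $v,t$. A linear
change of $(v,t)$ multiplies $f$ and $\kappa$ by the same factor. So it
suffices to check (i) in the normal form \eqref{normal} with
$(v,t)=(e^5,e^6)$ and $x=e_1$, where $f=1$ and $\kappa=-c^2/2$.

In (ii), we can change $(v,t)$ so that the triple is
$(\omega_1,\omega_2,-\omega_3)$. Then $\kappa<0$ and $f>0$, and we put
$e^5=\sqrt f\,v$, $e^6=\sqrt f\,t$.
\end{proof}

\subsection{Coupled structures on Lie algebras}
The exterior derivative of a Lie algebra $\g$ is given on one-forms by
$d\alpha(x,y)=-\alpha([x,y])$. For a coupled structure on $\g$ we always
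write $\rho=d\omega=c\psi$, so that
\begin{equation}\label{rho}
 \rho(x,y,z)=-\omega([x,y],z)-\omega([y,z],x)-\omega([z,x],y).
\end{equation}
Unimodularity is used through the following standard identity.

\begin{lemma}\label{bal}
Let $(\omega,\psi)$ be a coupled structure on a unimodular Lie algebra.
Every orthonormal basis of the form $x_1,Jx_1,x_2,Jx_2,x_3,Jx_3$ satisfies
\[
 [x_1,Jx_1]+[x_2,Jx_2]+[x_3,Jx_3]=0 .
\]
\end{lemma}

\begin{proof}
All five-forms are closed, and $d(\omega^2)=2c\,\omega\wedge\psi=0$.
Hence $d\alpha\wedge\omega^2=d(\alpha\wedge\omega^2)=0$ for every one-form
$\alpha$. This says that $\sum_k d\alpha(x_k,Jx_k)=0$.
\end{proof}

\section{Obstruction theory for coupled $\SU(3)$-structures}\label{sec:obst}

Throughout this section, $\g$ is six-dimensional and unimodular.

\begin{proposition}\label{nonsolv}
A non-solvable $\g$ admits a coupled structure if and only if it is
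$\su(2)\oplus\su(2)$ or $\fsl(2,\C)$.
\end{proposition}

\begin{proof}
Suppose that $\g$ is coupled and is not $\fsl(2,\C)$. Then it has a
three-dimensional simple quotient $\fs=\g/\fk$. The bracket
$\Lambda^2\fs\to\fs$ is bijective. By Lemma \ref{bal}, the bivector
$\sum x_k\wedge Jx_k$, which is inverse to $\omega$ up to sign, projects
to zero in $\Lambda^2\fs$. Therefore the ideal $\fk$ is Lagrangian.

By \eqref{rho}, we have $\rho(x,y,\cdot)=-\omega([x,y],\cdot)$ for
$x,y\in\fk$, and in particular $\rho|_\fk=0$. Lemma \ref{lin}(iii) now
gives $[x_i,x_j]=-c\,x_k$, so $\fk\cong\su(2)$. Thus $\g=\fk\oplus\fs$,
and exchanging the summands shows that $\fs\cong\su(2)$.

The homogeneous nearly K\"ahler structure on $S^3\times S^3$ is
left-invariant and coupled; see \cite{MS}. On $\fsl(2,\C)$, choose a dual
basis with $de^i=f^j\wedge e^k+e^j\wedge f^k$ and $df^i=f^{jk}-e^{jk}$ for
cyclic $(i,j,k)$. Then
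\[
 d\Big(\sum_i h_i\,e^i\wedge f^i\Big)
 =(h_1+h_2+h_3)\,e^{123}+\sum_i(h_j+h_k-h_i)\,e^i\wedge f^{jk}.
\]
Take $h=(1,1,-3)$ and then replace $f^3$ by $-f^3$. This gives
\[
 \omega=e^1\wedge f^1+e^2\wedge f^2+3\,e^3\wedge f^3,\qquad
 -d\omega=e^{123}-3\,e^1\wedge f^{23}-3\,e^2\wedge f^{31}-5\,e^3\wedge f^{12}.
\]
In the basis $e^1,f^1,e^2,f^2,e^3,f^3$, all signs agree with
\eqref{normal}. Rescaling the six basis forms and $-d\omega$ by positive
constants makes all seven coefficients $\pm1$.
\end{proof}

Let $\fsl(E)$ act on $W=\Lambda^2E$ by derivations. The wedge product
defines an inner product $\langle\cdot,\cdot\rangle$ of signature $(3,3)$
on $W$, for which this action is skew-symmetric. In particular,
$\omega_0\wedge X\omega_0=0$ for $\omega_0\in W$ and $X\in\fsl(E)$. We
call $\omega_0$ \emph{admissible} for $\fa=\spn(A,B)$ if
$(\omega_0,A\omega_0,B\omega_0)$ is a definite triple. We call $\fa$
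admissible if such an $\omega_0$ exists.

\begin{proposition}\label{abideal}
Suppose that $\g$ has a coupled structure and a four-dimensional Abelian
ideal $V$. Then $V$ is complex, $\g=\g(\fa)$ with $E=V^*$, and
$\omega=\omega_0+\theta^1\wedge\theta^2$ with $\omega_0$ admissible and
$\theta^1,\theta^2$ orthonormal. Conversely, every admissible $\omega_0$
extends to a coupled structure on $\g(\fa)$.
\end{proposition}

\begin{proof}
By \eqref{rho}, $\rho$ vanishes on $V$, so $V$ is complex by Lemma
\ref{lin}(ii). For a unit vector $\xi\perp V$, Lemma \ref{bal} gives
$[\xi,J\xi]=0$. Thus $V^\perp$ is an Abelian subalgebra, and it acts on
$V$ with trace zero. If $\theta^1,\theta^2$ are dual to $\xi,J\xi$, then
\begin{equation}\label{rhoa}
 \rho=\theta^1\wedge A\omega_0+\theta^2\wedge B\omega_0 .
\end{equation}
Both assertions now follow from Lemma \ref{triple}. For the converse, one
takes $\omega=\omega_0+f\,\theta^1\wedge\theta^2$ with $f$ of the
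appropriate sign.
\end{proof}

The description of the structure by a definite triple of this kind is a
six-dimensional counterpart of Baraglia's description \cite{B} of closed
$\G_2$-structures with $T^4$-symmetry.

\begin{proposition}\label{nil5}
If $\g$ is solvable with five-dimensional nilradical $\n$ and admits a
coupled structure, then $\g$ has a four-dimensional Abelian ideal.
\end{proposition}

\begin{proof}
Put $\n'=[\n,\n]$. Let $\xi$ be a unit normal to $\n$, and put
$R=J\xi\in\n$ and $D=\ad\xi|_\n$. The derivation $D$ is traceless and not
nilpotent. The vector $R$ spans the kernel of $\omega|_\n$, and Lemma
\ref{bal} gives
\begin{equation}\label{DR}
 DR\in\n'.
\end{equation}
We go through the nine five-dimensional nilpotent Lie algebras. For the
indecomposable ones we use the list and the names in
\cite[Tables 1 and 2]{FS}.

\emph{The three algebras with $\dim\n'\le1$.} Take $z\neq0$ central in
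$\n$ with $\n'\subset\R z$. By \eqref{rho}, $\iota_z\rho$ vanishes on
$\n$, contradicting Lemma \ref{lin}(i).

\emph{The algebras $A_{4,1}\oplus\R$, $A_{5,1}$ and $A_{5,2}$.} Each has
an Abelian hyperplane. It is unique, because two Abelian hyperplanes would
force $\dim\n'\le1$. It is therefore invariant under all derivations, and
is an ideal of $\g$.

\emph{The algebra $A_{5,6}$}, with $[e_1,e_2]=e_3$, $[e_1,e_3]=e_4$ and
$[e_1,e_4]=[e_2,e_3]=e_5$. The lower central series and the centralizer
of $[\n,\n']$ form a full flag. So $D$ is triangular, and the brackets
force the diagonal $(a,2a,3a,4a,5a)$. Since $\tr D=0$, the derivation is
nilpotent, a contradiction.

\emph{The algebra $A_{5,5}$}, with $[e_1,e_2]=e_4$ and
$[e_1,e_4]=[e_2,e_3]=e_5$. The two central series and the centralizer of
$\n'$ form a full flag, and $D$ has diagonal $(a,b,2a,a+b,2a+b)$. Hence
$b=-2a\neq0$. It follows that $z=e_5$ is central in $\g$ and that $D$ is
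invertible on $\n/\n'$. By \eqref{DR}, $R\in\n'$.

The form $\iota_z\omega$ vanishes on $\n'$. Indeed, if $R\in\R z$ it
vanishes on all of $\n$, and otherwise $\n'=\spn(R,z)$. By \eqref{rho},
$\iota_z\rho$ vanishes on $\n$, again contradicting Lemma \ref{lin}(i).

\emph{The algebra $A_{5,3}$}, which is free of step three on two
generators. Its center $Z\subset\n'$ has dimension two. If $D_0$ is the
map induced on $\n/\n'$, then $D$ has trace $\tr D_0$ on $\n'/Z$ and
$3\tr D_0$ on $Z$. Thus $\tr D_0=0$, and $D_0$ is invertible since it is
not nilpotent. By \eqref{DR}, $R\in\n'$.

For $z_1,z_2\in Z$ and $y\in\g$ we have
$\rho(z_1,z_2,y)=-\tr(\ad y|_Z)\,\omega(z_1,z_2)=0$. So $Z$ is a complex
line by Lemma \ref{lin}(i). It is then orthogonal to $R$, and
$\n'=\R R\oplus Z$. Let $x$ be a unit vector in $\n$ orthogonal to $\n'$.
Then $x,Jx$ span a complement of $\n'$ in $\n$, whence $[x,Jx]\notin Z$.
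But Lemma \ref{bal} gives $[x,Jx]=-DR$, and $DR\in Z$ because $D$ vanishes
on $\n'/Z$. This is a contradiction.
\end{proof}

\begin{proposition}\label{qprop}
The Lie algebra $\fq_1$ admits a coupled structure, and $\fq_{-1}$ does
not.
\end{proposition}

\begin{proof}
We omit wedge signs. On $\fq_1$, let $\omega=\omega_H+vt$ with
$\omega_H=wz+wu+2su+sz$. Then $d\omega=v\beta+t\gamma$, where
\[
 \beta=-uz+sw,\qquad \gamma=-2wz+3wu+3su-4sz .
\]
With $\nu=uzws$, the three forms $\omega_H,\beta,\gamma$ are orthogonal,
with squares $2\nu$, $2\nu$ and $12\nu$. For $x=\partial_w$, the vector
dual to $w$, one finds $\kappa=-5/2$. So Lemma \ref{triple}(ii) applies.

Now suppose that $\fq_{-1}$ has a coupled structure. On the nilradical
$\n=\ker t\cap\ker s$, write
\[
 \omega|_\n=a\,wz+w\alpha_1+z\alpha_2+k\,uv,\qquad
 \alpha_1,\alpha_2\in\spn(u,v).
\]
Then $\rho|_\n=a\,uvz$. If $a=0$, then $\n$ is complex. The form
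$\iota_{\partial_t}\rho|_\n=3w\alpha_1-3z\alpha_2+k'uv$ then has square
$-9(\omega|_\n)^2$, which contradicts Lemma \ref{triple}(i).

So $a\ne0$, and we rescale $z$ to get $a=1$. An inner automorphism fixes
$u,v,z$ on $\n$ and adds any prescribed element of $\spn(u,v)$ to $w$.
Hence we may assume $\alpha_2=0$. If also $\alpha_1=0$, then
$\iota_{\partial_w}\rho$ vanishes on $\ker t$, which is impossible. The
equations \eqref{q} are preserved by rotations of $(u,v)$ and by
$(u,v,w)\mapsto(ru,rv,r^2w)$. After using these and rescaling $\omega$,
we have
\[
 \omega=wz+wu+k\,uv+sb+tp+m\,ts,
\]
where $b=b_1u+b_2v+b_3w+b_4z$ and $p=p_1u+p_2v+p_3w+p_4z$. Differentiating,
\begin{align*}
 \rho={}&uvz+s\,(wv-b_3uv)+t\,\big({-2wz}+3wu+(2k-p_3)uv\big)\\
 &+ts\,\big((b_1+p_2)u+(b_2-p_1)v+2b_3w-4b_4z\big).
\end{align*}
The coefficients of $tsuwz$, $tsvwz$, $tsuvw$ and $tsuvz$ in
$\omega\wedge\rho=0$ give, in this order,
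\begin{equation}\label{qeq}
 p_2=b_1-b_4,\quad p_4=p_1+b_2,\quad b_2=-kb_3,\quad
 m=(2k+p_3)b_4-b_3p_4 .
\end{equation}

The form $\rho$ vanishes on $H=\ker v\cap\ker t$, so $H$ is complex. The
triple of Lemma \ref{triple}(i) is
\begin{align*}
 \omega_H&=wz+wu+s\,(b_1u+b_3w+b_4z),\\
 \beta&=-uz+sw-b_3\,su,\\
 \gamma&=-2wz+3wu+s\,\big((2b_1-b_4)u+2b_3w-4b_4z\big).
\end{align*}
The squares are $\omega_H^2=2(b_1-b_4)\nu$, $\beta^2=2\nu$ and
$\gamma^2=4(7b_4-2b_1)\nu$. Definiteness gives $2b_4<2b_1<7b_4$, and in
particular $b_4>0$. For $x=\partial_w$ we have
$\iota_x\omega_H\wedge\iota_x\beta\wedge\iota_x\gamma=-5\,\iota_x\nu$, so
$\kappa<0$. On the other hand, \eqref{qeq} yields
\begin{align*}
 \tfrac16\,\omega^3&=\big(mk+p_2(b_1-b_4)-p_1b_2-p_3kb_4\big)\,tsuvwz\\
 &=\big(2k^2b_4+b_2^2+(b_1-b_4)^2\big)\,tsuvwz .
\end{align*}
Since $vt\nu=-tsuvwz$, this means $f<0$. Thus $f\kappa>0$, contradicting
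Lemma \ref{triple}(i).
\end{proof}

\section{Admissible Abelian subalgebras of $\fsl(4,\R)$}\label{sec:abelian}

Let $\fa\subset\fsl(E)$ be Abelian of dimension two. For $\omega_0\in W$
and $X\in\fa$ put
\[
 n=\langle\omega_0,\omega_0\rangle,\qquad
 q(X)=\langle X\omega_0,X\omega_0\rangle=-\langle X^2\omega_0,\omega_0\rangle ,
\]
where $X^2$ is the square of the operator induced on $W$. Then $\omega_0$
is admissible if and only if the quadratic form $n\,q$ on $\fa$ is
positive definite. We compute $(n,q)$ by splitting $W$ into orthogonal
$\fa$-invariant blocks. Weights are regarded as complex valued linear
forms on $\fa$. Their common kernel consists of the nilpotent elements of
$\fa$.

\begin{proposition}\label{nonil}
If $\fa$ contains no non-zero nilpotent element, then it is conjugate to
one of the types \textup{I--V} of Table \ref{tab}. It is admissible if and
only if the condition stated there holds.
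\end{proposition}

\begin{proof}
The four weights of $E$ add up to zero and span $\fa^*\otimes\C$. So at
least three of them are distinct, and a repeated weight is real. This
leaves the types I--V.

\emph{Type} I. Put $\mu_k=\alpha_0+\alpha_k$ for $k=1,2,3$. Then $W$ is
the sum of three hyperbolic planes with weights $\pm\mu_k$, and
\begin{equation}\label{fI}
 n=c_1+c_2+c_3,\qquad q=-c_1\mu_1^2-c_2\mu_2^2-c_3\mu_3^2
\end{equation}
with arbitrary real $c_k$. Let $\sum r_k\mu_k=0$ be the linear relation
among the $\mu_k$, which is unique up to scale.

If the $|r_k|$ satisfy the weak triangle inequalities, there are unit
vectors $v_k\in\R^2$ with $\sum r_kv_k=0$. The two components of the
linear map $\mu_k\mapsto v_k$ are elements $X,Y\in\fa$ with
$q(X)+q(Y)=-n$. So $\fa$ is not admissible.

Otherwise, after renumbering, $\mu_3=p_1\mu_1+p_2\mu_2$ with
$|p_1|+|p_2|<1$. Choose $a_k>|p_k|$ with $a_1+a_2<1$, and take
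$(c_1,c_2,c_3)=(-a_1,-a_2,1)$. Then $n>0$, and $q$ is positive definite by
the Cauchy--Schwarz inequality.

Finally, the affine relation among $\alpha_0,\dots,\alpha_3$ has the
coefficients $r,\ 2r_1-r,\ 2r_2-r,\ 2r_3-r$, where $r=r_1+r_2+r_3$. By
Heron's formula, their product is positive exactly when a weak triangle
inequality fails. A positive product means that two coefficients are
positive and two are negative. This says that the $\alpha_i$ are the
vertices of a strictly convex quadrilateral.

\emph{Types} II \emph{and} III. On the two-dimensional block of $E$,
an element of $\fa$ acts as $\zeta+yK$ with $K^2=\varepsilon$, where
$\varepsilon=-1$ in type II and $\varepsilon=0$ in type III. Put
$x=(\beta-\gamma)/2$. Then $W$ is the sum of a hyperbolic plane with
weights $\pm2\zeta$ and of two dual isotropic planes, on one of which
$\fa$ acts as $x+yK$. Hence
\begin{equation}\label{fII}
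 n=c_1+c_2,\qquad q=-4c_1\zeta^2-c_2(x^2+\varepsilon y^2)-2c_3\,xy .
\end{equation}
If $\omega',\omega''$ are the components of $\omega_0$ in the isotropic
planes, then $c_2=2\langle\omega',\omega''\rangle$ and
$c_3=2\langle K\omega',\omega''\rangle$. So the $c_k$ are arbitrary. The
condition in the table reads $2|\zeta|>|x|$ on $\ker y\setminus\{0\}$.

Suppose first that $x=\lambda y$. Then $\zeta$ and $y$ are independent and
the condition holds. In type III we have $\lambda\neq0$. In both types,
$c_1=-\frac12$, $c_2=1$ and a suitable $c_3$ give $n>0$ and $q>0$.

Now let $x,y$ be independent, and write $2\zeta=px+ry$. In type III we
have $r\neq0$. The condition becomes $|p|>1$. If it holds, choose
$p^{-2}<k<1$ and $(c_1,c_2,c_3)=(-k,1,kpr)$. Then $n>0$ and
\[
 q=(kp^2-1)x^2+(kr^2-\varepsilon)y^2>0 .
\]
If $|p|\le1$ and $\fa$ is admissible, we may assume $n>0$ and $q>0$ after
changing the signs of the $c_k$. On $\ker y$ this gives
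$-c_1p^2>c_2>-c_1$, so $c_1>0>c_2$. But then
$q=-(c_1r^2+\varepsilon c_2)y^2\le0$ on $\ker x$, a contradiction.

\emph{Type} IV. Here $W$ is the sum of a hyperbolic plane with weights
$\pm2\zeta$ and two definite planes of opposite sign, on which $\fa$ acts
by rotations with speeds $m_\pm=y_1\pm y_2$. For a suitable orientation,
\begin{equation}\label{fIV}
 n=c_1+c_++c_-,\qquad q=-4c_1\zeta^2+c_+m_+^2+c_-m_-^2 ,
\end{equation}
with $c_+\ge0\ge c_-$ as the only restriction. If $\zeta=0$, then $q$ is
not definite. If $\zeta\ne0$, one of $m_\pm$ is independent of $\zeta$.
For this sign take $c_\pm=\pm2$, $c_\mp=0$ and $c_1=\mp1$.

\emph{Type} V. Now $W$ is the sum of a hyperbolic plane with weights
$\pm2\zeta$ and the block $\R^2\otimes\C$. On the latter, $\fa$ acts as
$iy+\ell N$, where $N$ is the nilpotent Jordan block on $\R^2$. Hence
\begin{equation}\label{fV}
 n=c_1+c_2,\qquad q=-4c_1\zeta^2+c_2y^2+2c_3\,y\ell .
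\end{equation}
The diagonal subgroup of $\mathrm{SL}(2,\R)$, acting on $\R^2$, fixes
$c_2$ and rescales $c_3$ by an arbitrary positive factor. So we can take
$c_1=-1$, $c_2=2$ and $c_3$ small. Since $\zeta$ and $y$ are independent,
$\fa$ is admissible.
\end{proof}

\begin{proposition}\label{onenil}
If the nilpotent elements of $\fa$ form a line, then $\fa$ is admissible
if and only if it is conjugate to one of the types \textup{VI--VIII}.
\end{proposition}

\begin{proof}
Let $N$ span this line, and write the elements of $\fa$ as $X=sA+tN$. If
$N$ has rank one, its square on $W$ vanishes, so $q(N)=0$ and $\fa$ is not
admissible. Otherwise $N$ has Jordan type $(3,1)$ or $(2,2)$, because it
commutes with the non-scalar semisimple part of $A$.

In the first case $E=U\oplus\R e$ with $\dim U=3$. After rescaling $A$ and
$N$ and subtracting a multiple of $N$ from $A$, we have
$A=\diag(1,1,1,-3)+hN^2$ with $h\in\{0,\pm1\}$. The space $W$ is the sum
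of the dual isotropic subspaces $U\wedge e$ and $\Lambda^2U$. On the first
of them, $X$ acts as $-2s+tN+hsN^2$. Therefore
\[
 n=c_0,\qquad q=-4c_0s^2+4c_1st-c_2(t^2-4hs^2).
\]
Here $c_j=2\langle N^j\omega',\omega''\rangle$ for the two components
$\omega',\omega''$ of $\omega_0$, so the $c_j$ are arbitrary. Both $n>0$
and $q>0$ can be achieved exactly when $h=-1$. This is type VI.

In the second case $E\otimes\C=E_+\oplus E_-$, with $N\neq0$ on both
planes. After the same normalizations, $A=\pm\lambda(1+hN)$ on $E_\pm$,
where $\lambda\in\{1,i\}$ and $h\in\{0,1\}$. We have $W=W_1\oplus W_0$,
where $W_1$ is a plane with weights $\pm2\lambda s$ and $W_0$ is a real
form of $E_+\otimes E_-$. On $W_0$,
\[
 X=(t+h\lambda s)\,N\otimes1+(t-h\lambda s)\,1\otimes N .
\]
Let $\omega'$ be the component of $\omega_0$ in $W_0$, and put
$c_2=\langle\omega',\omega'\rangle$ and
$c_3=\langle N\omega',N\omega'\rangle$. Then
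\begin{equation}\label{fVII}
 n=c_1+c_2,\qquad q=-4\lambda^2c_1s^2+c_3\,(t^2-h^2\lambda^2s^2).
\end{equation}
On $W_0$ we have $N^2\ne0$ and $N^3=0$. So $c_3\neq0$ can be achieved, and
then $c_2$ can be given any value by adding a multiple of $N^2\omega'$ to
$\omega'$.

If $\lambda=1$, then $c_1$ is arbitrary and $\fa$ is admissible. This is
type VII. If $\lambda=i$ and $h=1$, we take $c_1=0$. This is type VIII.

If $\lambda=i$ and $h=0$, definiteness of $q$ requires $c_1c_3>0$. For the
complex orientation, $W_1$ is positive definite and $W_0$ has signature
$(1,3)$. If $c_3\neq0$, then $N\omega'$ is orthogonal to the non-zero null
vector $N^2\omega'$, so $c_3<0$. Thus $c_1c_3\le0$, and $\fa$ is not
admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The non-solvable case is Proposition \ref{nonsolv}. By \cite{FR1}, a
nilpotent Lie algebra admits a coupled structure if and only if it is
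isomorphic to
\[
 (0,0,0,0,e^{13}-e^{24},e^{14}+e^{23})\quad\text{or}\quad
 (0,0,0,e^{12},e^{14}-e^{23},e^{15}+e^{34}).
\]
These are the algebras $\g(\fa)$ of types IX and X. The remaining algebras
in (b) and (c) are coupled by Propositions \ref{abideal}, \ref{qprop},
\ref{nonil} and \ref{onenil}.

Now let $\g$ be coupled, solvable and not nilpotent, with nilradical $\n$.
If $\g$ has a four-dimensional Abelian ideal, it belongs to (b) by
Propositions \ref{abideal}, \ref{nonil} and \ref{onenil}. Assume that it
has none. Then $\dim\n\le4$ by Proposition \ref{nil5}.

An element of $\g$ which acts nilpotently on $\n/[\n,\n]$ lies in $\n$.
So the weights of $\n/[\n,\n]$ span $(\g/\n)^*\otimes\C$, and
$\dim\n\geq3$. Moreover, the weights of $\n$ add up to zero. If
$\dim\n=3$, there would be three independent weights with sum zero, which
is absurd. If $\n=A_{4,1}$, the weights are $a,\ b,\ a+b,\ 2a+b$ with
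$a,b$ independent, and their sum is not zero.

It remains to consider $\n=\mathfrak h_3\oplus\R$. Its weights are
$x,\ y,\ x+y,\ -2(x+y)$, where $x,y$ are the weights of $\n$ modulo its
center. Hence $x,y$ are independent, and the four weights are distinct and
non-zero. A Cartan subalgebra is therefore an Abelian complement of $\n$,
and it acts semisimply. This gives $\g\cong\fq_1$ if $x,y$ are real and
$\g\cong\fq_{-1}$ if they are complex conjugate. Proposition \ref{qprop}
excludes the second case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lattice}]
A lattice $\Gamma$ in a simply connected solvable group is cocompact, and
it meets the nilradical $\mathcal N$ and its commutator subgroup in
lattices \cite[Chapters II and III]{R}. For $\fq_1$ we have
$[\mathcal N,\mathcal N]\cong\R$, and the group acts on it through a
non-trivial positive character. This character would be trivial on
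$\Gamma$, contradicting cocompactness. So $\fq_1$ does not occur, and the
first statement follows from Theorem \ref{main} and Proposition
\ref{abideal}.

Let $F$ be a totally real quartic number field. By Dirichlet's theorem,
the logarithms of its totally positive units form a lattice in the
traceless diagonal $4\times4$ matrices. These units preserve the lattice
$\mathcal O_F\subset\R^4$. So every plane $\fa$ spanned by two such
logarithms gives a group with lattice $\mathcal O_F\rtimes\mathbb Z^2$.
These planes are dense in the Grassmannian, and the condition for type I
is open and non-empty. Since $\R^4$ is the nilradical of $\g(\fa)$, each
isomorphism class arises from only finitely many diagonal planes.
\end{proof}

\section{The L\"ust--Tsimpis condition}\label{sec:LT}

We have $d^*\psi=-{*d\hat\psi}=w_2-2w_1\omega$. So \eqref{LTcond} is
equivalent to $dd^*\rho\in\R\rho$. On a unimodular Lie algebra, $d^*$ is
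the adjoint of $d$ with respect to the inner product on $\Lambda^*\g^*$.
Let $W^\fa\subset W$ be the subspace annihilated by $\fa$.

\begin{lemma}\label{LTlem}
Consider a coupled structure on $\g(\fa)$ as in Proposition \ref{abideal},
and let $\Delta$ be the operator $A^2+B^2$ on $W$. Then $A,B$ are
$q$-orthogonal with $q(A)=q(B)$, and \eqref{LTcond} holds if and only if
\begin{equation}\label{eig}
 \Delta\omega_0-a\,\omega_0\in W^\fa\qquad\text{for some }a\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Compare \eqref{rhoa} with \eqref{normal}. The forms
$\omega_0,A\omega_0,B\omega_0$ are an orthogonal basis of the self-dual
forms on $V$, and the last two have equal length. For $\chi\in W$, the
inner product of $\rho$ and $d\chi$ is therefore
\[
 \langle A\omega_0,A\chi\rangle+\langle B\omega_0,B\chi\rangle
 =-\langle\Delta\omega_0,\chi\rangle .
\]
The derivatives of two-forms divisible by $\theta^1$ or $\theta^2$ are
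orthogonal to $\rho$. Hence $d^*\rho=-{*_V}\Delta\omega_0$.

The operators $A\Delta$ and $B\Delta$ are skew-symmetric, so the self-dual
part of $\Delta\omega_0$ is a multiple of $\omega_0$. Thus
$d^*\rho\in\Delta\omega_0+\R\omega_0$. Finally, $d\omega_0=\rho$, and the
kernel of $d$ on $W$ is $W^\fa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LT}]
Let $\g$ be semisimple, with a coupled structure satisfying
\eqref{LTcond}. Then $d^*\rho-a\omega$ is closed for some $a$, and it is
exact because $H^2(\g)=0$. It is also coclosed, since $d(\omega^2)=0$. So
it vanishes, which means $w_2=0$. The structure is then strictly nearly
K\"ahler, and hence Einstein with positive scalar curvature \cite{G}. This
excludes $\fsl(2,\C)$, whereas $\su(2)\oplus\su(2)$ occurs.

By Theorem \ref{main} and Corollary \ref{lattice}, it remains to solve
\eqref{eig} for the types I--X. On the generalized weight space of $\mu$
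in $W\otimes\C$, the only eigenvalue of $\Delta$ is $\mu(A)^2+\mu(B)^2$.
It is positive for real $\mu\neq0$ and negative for imaginary $\mu\neq0$.

Suppose that $W^\fa=0$. This is the case in types II, III, V and VI, and
in type I if all $\mu_k$ are non-zero. Then \eqref{eig} gives
$an=-q(A)-q(B)$, so $a<0$, and $\omega_0$ has no component of real weight.
In types I, III and VI this forces $\omega_0=0$. In types II and V it
forces $c_1=0$, and then \eqref{fII} and \eqref{fV} show that $nq\le0$ on
$\ker y$. So there is no admissible solution.

In type I with $\mu_3=0$, we have
$\g=\mathfrak e(1,1)\oplus\mathfrak e(1,1)$. Take
$(c_1,c_2,c_3)=(-1,-1,3)$ in \eqref{fI}. Then $q=\mu_1^2+\mu_2^2$, so
$\Delta$ has the same eigenvalue on the first two planes. The third plane
is $W^\fa$, and \eqref{eig} holds.

In type IV, by \eqref{fIV}, an admissible $\omega_0$ has a component of
non-zero real weight and a component of non-zero imaginary weight. This
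would require both $a>0$ and $a<0$.

In type VII, by \eqref{fVII}, admissibility requires $c_1\neq0$ and
$c_3\neq0$. The first inequality gives $a>0$. Then $\Delta-a$ is
invertible on $W_0$ and preserves $W^\fa$. So \eqref{eig} implies
$\omega'\in W^\fa$, and $c_3=0$, a contradiction.

In type VIII take an admissible $\omega_0\in W_0$, and in type IX take any
admissible $\omega_0$. In both cases all products of three elements of
$\fa$ annihilate $\omega_0$, so \eqref{eig} holds with $a=0$.

In type X, the operator $\Delta$ is nilpotent and $\omega_0\notin W^\fa$,
so $a=0$. Let $f_0,\dots,f_3$ be a Jordan chain for $N$, and give
$f_i\wedge f_j$ the degree $i+j$. The operators $N_1,N_2$ induced on $W$
by $N,N^2$ raise the degree by one and two, respectively. We have
$\Delta=kN_1^2+\cdots$ with $k>0$, where the omitted terms raise the
degree by at least three. Admissibility requires $N_2^2\omega_0\neq0$, so
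$f_0\wedge f_1$ occurs in $\omega_0$. Since
$N_1^3(f_0\wedge f_1)=2f_1\wedge f_3$, we get $N_1\Delta\omega_0\neq0$,
and \eqref{eig} fails.

All four groups in the theorem have lattices. This is classical for the
first three. In type VIII, with the basis of Table \ref{tab}, the matrices
$\exp(2\pi A)=1+2\pi iN$ and $\exp(2\pi B)=1+2\pi N$ preserve a lattice in
$\C^2$.
\end{proof}

\section{Appendix}

Table \ref{tab} lists the subalgebras $\fa\subset\fsl(4,\R)$ of Theorem
\ref{main}. For types I--V it shows a general element of $\fa$. The
entries are real linear forms on the plane $\fa$, the matrix is traceless,
and its eigenvalues span $\fa^*\otimes\C$. We write
\[
 C(x,y)=\begin{pmatrix}x&y\\-y&x\end{pmatrix},\qquad
 T(x,y)=\begin{pmatrix}x&y\\0&x\end{pmatrix}.
\]
For types VI--X it shows a basis $A,B$, and $N$ denotes a nilpotent Jordan
block of the indicated size. The last column records when \eqref{LTcond}
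can be satisfied. Type IX is the complex Heisenberg algebra, and type I
with a parallelogram is $\mathfrak e(1,1)\oplus\mathfrak e(1,1)$.

\begin{table}[ht]
\caption{Abelian subalgebras $\fa$ for which $\g(\fa)$ is coupled}\label{tab}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lp{6.4cm}p{4.6cm}l}
\toprule
Type & $\fa$ & Condition & \eqref{LTcond}\\
\midrule
I & $\diag(\alpha_0,\alpha_1,\alpha_2,\alpha_3)$ &
 the $\alpha_i$ are the vertices of a strictly convex quadrilateral &
 parallelogram\\
II & $\diag(\beta,\gamma)\oplus C(\zeta,y)$, $y\neq0$ &
 $2|\beta+\gamma|>|\beta-\gamma|$ on $\ker y\setminus\{0\}$ & no\\
III & $\diag(\beta,\gamma)\oplus T(\zeta,y)$, $y\neq0$ &
 $2|\beta+\gamma|>|\beta-\gamma|$ on $\ker y\setminus\{0\}$ & no\\
IV & $C(\zeta,y_1)\oplus C(-\zeta,y_2)$, $y_1,y_2\neq0$ &
 $\zeta\neq0$ & no\\
V & $T(\zeta,\ell)\oplus C(-\zeta,y)$, $\ell\neq0$ & none & no\\
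\midrule
VI & $A=(1-N^2)\oplus(-3)$, $B=N\oplus0$, size $3$ & none & no\\
VII & $A=(1+hN)\oplus(-1-hN)$, $B=N\oplus N$, size $2$, $h\in\{0,1\}$ &
 none & no\\
VIII & $A=i(1+N)$, $B=N$ on $\C^2$, size $2$ & none & yes\\
\midrule
IX & $A=iN$, $B=N$ on $\C^2$, size $2$ & none & yes\\
X & $A=N$, $B=N^2$, size $4$ & none & no\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
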